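\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\renewcommand{\theTh}{\thesection.\Alph{Th}}
\newtheorem{lem}[Th]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Witt rings with value sets of constant size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abstract Witt ring is $k$-regular if each of its anisotropic binary forms
represents exactly $k$ elements. The $k$-regular Witt rings are classified
for every finite $k$. The exceptional ones, whose possible size was studied
by Fitzgerald, Yucas and Kula, do not exist. This settles the regular case of
Marshall's elementary type conjecture. It is also shown that a finitely
generated Witt ring whose anisotropic binary forms represent at most $k\ge2$
elements is a group ring over a Witt ring with at most $k^6/4$ square classes.
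\end{abstract}
\maketitle

\section{Introduction}\label{s1}

\subsection{Three families, and is there a fourth?}\label{s1.1}
The product of two square classes of a field is a square class. Their sum is a
set of square classes, namely the value set of the binary form
$\langle a,b\rangle$. This multivalued addition determines the Witt ring.
Marshall's abstract Witt rings \cite{Ma} retain its formal properties and
dispense with the field.

Suppose that all the sums $a+b$ with $b\ne-a$ have the same finite number $k$
of elements. Such a Witt ring is called {\em $k$-regular.} Three families of
examples are known. Each sum may be the whole group $G$ of square classes, as
for a finite field. It may be half of $G$, as for a local field. Or it may
consist of just two elements, as for an iterated Laurent series field over the
complex numbers. A $k$-regular Witt ring with
$$2<k<|G|/2$$
is called {\em exceptional.}

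Do exceptional Witt rings exist? The question goes back to Fitzgerald and
Yucas \cite{FY}. It is a natural test for the elementary type conjecture, which
predicts that every finitely generated abstract Witt ring is built from those
of finite and local fields by direct products and group ring extensions. The
conjecture allows no exceptional rings. Bounds for their size were obtained in
\cite{FY}, \cite{Ku} and \cite{Fi}, but infinitely many pairs $(k,|G|)$
remained possible.

\subsection{Results}\label{s1.2}
The main result answers the question. The terms used in it are recalled in
Section \ref{s2}.

\begin{Th}\label{th-reg}
There are no exceptional Witt rings. More precisely, if $k$ is finite, then a
$k$-regular Witt ring is totally degenerate, or of local type, or a group ring
over $\Z/2$ or $\Z/4$.
\end{Th}

The group $G$ is not assumed to be finite. The ring is not assumed to come
from a field or to satisfy any additional Arason--Pfister property.

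The proof rests on an arithmetic obstruction. If $G$ is large compared with
$k$, then the slots of a suitable quaternion almost form a projective plane.
For a genuine plane the norm form of this quaternion would represent
$k(k^2-2k+2)$ elements. But these elements form a $2$-group, and the next power
of $2$ below this number is $k^3/2$. So the slots must stay at a definite
distance from being a plane, and a count shows that there is no room for this.

The same obstruction applies to value sets of unequal sizes.

\begin{Th}\label{th-bd}
Let $R$ be a finitely generated abstract Witt ring in which every anisotropic
binary form represents at most $k$ elements, $k\ge2$. Then $R$ is a group ring
over a Witt ring with at most $k^6/4$ square classes.
\end{Th}

Thus for each $k$ the elementary type conjecture for these rings reduces to
finitely many cases. The conjecture in full is not proved here.

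\subsection{Organization of the paper}\label{s1.3}
Section \ref{s2} contains the definitions, the examples and an account of
earlier work. In Section \ref{s3} we study the slots of a single quaternion.
Theorem \ref{th-reg} is proved in Section \ref{s4}, and Theorem \ref{th-bd} in
Section \ref{s5}. Two numerical inequalities are checked in the Appendix.

\tableofcontents

\section{Quaternionic structures}\label{s2}

\subsection{Definition}\label{s2.1}
Let $G$ be a multiplicative group in which $a^2=1$ for all $a$. Fix an element
$-1\in G$, possibly equal to $1$, and write $-a=(-1)a$. A {\em quaternionic
structure\/} on $G$ is a map $q$ of $G\times G$ onto a set with a distinguished
element $0$, such that
\begin{enumerate}
\item[(Q1)] $q(a,-a)=0$;
\item[(Q2)] $q(a,b)=q(b,a)$;
\item[(Q3)] $q(a,b)=q(a,c)$ iff $q(a,bc)=0$;
\item[(Q4)] if $q(a,b)=q(c,d)$, then there is $x\in G$ with
$q(a,b)=q(a,x)=q(c,x)$.
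\end{enumerate}
The values of $q$ are called {\em quaternions.} For a field of characteristic
$\ne2$, the group $G$ consists of the square classes and $q(a,b)$ is the
isomorphism class of the quaternion algebra $(a,b)$.

Quaternionic structures are equivalent to abstract Witt rings, and those with
finite $G$ correspond to the finitely generated rings; see \cite{Ma} or
\cite[Section 2]{LS}. We apply the same adjectives to a structure and to its
ring.

\subsection{Value groups}\label{s2.2}
For $a\in G$ put
$$V(a)=\{b\in G\mid q(a,b)=0\},\qquad Q(a)=\{q(a,b)\mid b\in G\}.$$
The set $V(a)$ is the value set of the form $\langle1,-a\rangle$. The following
properties are immediate from (Q1)--(Q3):
\begin{itemize}
\item $V(a)$ is a subgroup containing $-a$, and $V(1)=G$;
\item $b\in V(a)$ iff $a\in V(b)$;
\item the fibers of $b\mapsto q(a,b)$ are the cosets of $V(a)$, so that
$|Q(a)|=[G:V(a)]$;
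\item $q(a,x)=q(c,x)$ iff $x\in V(ac)$.
\end{itemize}
Denote by $\lambda(a,c)$ the order of $V(a)\cap V(c)$. A subgroup $V(x)$
contains $a$ and $c$ iff it contains $a$ and $ac$. Hence
\begin{equation}\label{eq-int}
V(a)\cap V(c)=V(a)\cap V(ac),\qquad \lambda(a,c)=\lambda(a,ac).
\end{equation}
We will use repeatedly that finite orders and finite indices of subgroups of
$G$ are powers of $2$.

\subsection{The multivalued addition}\label{s2.3}
The form $\langle a,b\rangle$ is anisotropic iff $b\ne-a$, and then its value
set is $a+b=aV(-ab)$. With a zero adjoined, this addition turns $G$ into a
hyperfield, see \cite{GM}. All these sums have $k$ elements iff
$$|V(a)|=k\quad\text{for all }a\ne1.$$
This is the form in which $k$-regularity is used below. Similarly, the
hypothesis of Theorem \ref{th-bd} says that $G$ is finite and $|V(a)|\le k$ for
all $a\ne1$.

\subsection{Rigid elements and group rings}\label{s2.4}
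Call an element $a\ne1$ {\em rigid\/} if $|V(a)|\le2$. Let $X$ be the set of
the remaining elements of $G\smallsetminus\{1\}$, that is, those with
$|V(a)|\ge4$. The only structural result that we import is the following; see
\cite[Chapter 5]{Ma}, and \cite{BCW} for fields.

\begin{Th}\label{th-basic}
The set $G_0=\{\pm1\}\cup X\cup(-X)$ is a subgroup of $G$, and $q$ restricts to
a quaternionic structure on it. If $R_0$ is the Witt ring of $G_0$, then the
Witt ring of $G$ is isomorphic to the group ring $R_0[G/G_0]$.
\end{Th}

\subsection{The three families}\label{s2.5}
A structure is {\em totally degenerate\/} if $q=0$. For finite $G$ it is
$k$-regular with $k=|G|$.

A structure is {\em of local type\/} if $G$ is finite, there are exactly two
quaternions, and $V(a)\ne G$ for $a\ne1$. We include here the structures of
$\R$ and of the non-dyadic local fields. A structure of local type is
$k$-regular with $k=|G|/2$.

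The group rings over $\Z/2$ and $\Z/4$ are $2$-regular. Conversely, let a
structure be $2$-regular. Then $G_0=\{\pm1\}$. If $-1=1$, then $R_0=\Z/2$.
Otherwise let $V(-1)=\{1,x\}$. The group $V(x)$ of order $2$ contains $1$, $-1$
and $-x$, so $x=-1$. Thus $q(-1,-1)=0$ and $R_0=\Z/4$.

\subsection{Remarks on the history}\label{s2.6}
The elementary type conjecture was posed in \cite[Chapter 5]{Ma}. Carson and
Marshall \cite{CM} proved it for $|G|\le32$. Lorenz and Sch\"onert \cite{LS}
reached $|G|\le128$ under the Arason--Pfister property $AP_3$. A proof for
Witt rings of fields has recently been announced \cite{ETC}. That result does
not cover abstract Witt rings, since a finitely generated one is not known to
come from a field.

The case in which all value groups have index at most $2$ is due to Kaplansky
\cite{Ka}. Value groups of order $4$ were studied in \cite{CM} and \cite{Co}.
Regular Witt rings were studied by Fitzgerald and Yucas \cite{FY} by means of
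block designs. Their bounds were improved by Kula \cite{Ku} and then by
Fitzgerald \cite{Fi}, with the outcome that an exceptional ring must satisfy
$$k\ge16,\qquad k^3\le|G|\le k^4/4.$$
The new part of Theorem \ref{th-reg} is the exclusion of this range. The proof
below covers the previously known range as well, and so does not depend on
these bounds. The double counts in Sections \ref{s3.1}, \ref{s3.2} and
\ref{s4.2} are of the kind used in \cite{FY}, \cite{Ku} and \cite{Fi}. The
decisive additional steps are Theorems \ref{th-plane} and \ref{th-gap}.

\section{Slots of a quaternion}\label{s3}

In this section $V(a)$ is assumed to be finite for every $a\ne1$.

\subsection{Quaternions with two given slots}\label{s3.1}
An element $a$ is a {\em slot\/} of a quaternion $\gamma$ if $\gamma\in Q(a)$.

\begin{lem}\label{lem-two}
Let $a,c\ne1$ be distinct. Then
$$|Q(a)\cap Q(c)|=|V(ac)|/\lambda(a,c).$$
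\end{lem}

\begin{proof}
By (Q4), the set $Q(a)\cap Q(c)$ consists of the quaternions $q(a,x)$ with
$q(a,x)=q(c,x)$, that is, with $x\in V(ac)$. Their number is the index of
$V(a)\cap V(ac)$ in $V(ac)$. It remains to apply \eqref{eq-int}.
\end{proof}

\subsection{Partners}\label{s3.2}
Fix a quaternion $\gamma\ne0$ and let $S=S(\gamma)$ be the set of its slots.
Notice that $1\notin S$. For $a\in S$, let
$$N(a)=\{x\in G\mid q(a,x)=\gamma\}$$
be the set of {\em partners\/} of $a$. It is a coset of $V(a)$ contained in
$S$. The relation is symmetric: $x\in N(a)$ iff $a\in N(x)$. A slot may be its
own partner.

\begin{lem}\label{lem-part}
Any two slots $a,c$ have exactly $\lambda(a,c)$ common partners. The set $S$ is
finite, and for each $a\in S$
\begin{equation}\label{eq-row}
\sum_{c\in S}\lambda(a,c)=\sum_{x\in N(a)}|V(x)|.
\end{equation}
\end{lem}

\begin{proof}
The set $N(a)\cap N(c)$ is non-empty by (Q4). Hence it is a coset of
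$V(a)\cap V(c)$. In particular, $S$ is covered by the finitely many finite sets
$N(x)$ with $x\in N(a)$. Both sides of \eqref{eq-row} count the pairs $(x,c)$
with $x\in N(a)$ and $c\in N(x)$.
\end{proof}

\subsection{The norm group}\label{s3.3}
Put
$$D=D(\gamma)=\bigcup_{a\in S}V(a).$$
This is the value set of the norm form of $\gamma$. The next lemma is thus a
case of the well-known multiplicativity of Pfister forms. It has a short direct
proof.

\begin{lem}\label{lem-group}
$D$ is a finite subgroup of $G$. In particular, $|D|$ is a power of $2$.
\end{lem}

\begin{proof}
The product of any two slots lies in $D$. Indeed, they have a common partner
$x\in S$, and then their product belongs to $V(x)$.

Let $w\in V(a)$ and $w'\in V(c)$ with $a,c\in S$. Take a common partner $x$ of
$a$ and $c$. Then $xw\in N(a)$ and $xw'\in N(c)$ are slots. Therefore
$ww'=(xw)(xw')\in D$. Finiteness follows from Lemma \ref{lem-part}.
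\end{proof}

\subsection{The slots do not form a projective plane}\label{s3.4}
Let us say that distinct elements $a,c\ne1$ {\em overlap\/} if
$\lambda(a,c)>1$. If no two slots of $\gamma$ overlap, then any two of them
have a unique common partner. This is the situation of the friendship theorem
of Erd\H os, R\'enyi and S\'os \cite{ERS}, except that loops are allowed. With
loops that theorem fails, as any projective plane with a polarity shows. Here
such planes are ruled out by the norm group.

\begin{Th}\label{th-plane}
If a non-zero quaternion has two distinct slots which are not rigid, then some
two of its slots overlap.
\end{Th}

\begin{proof}
Assume that no two slots overlap. Regard the elements of $S$ as points and the
sets $N(a)$, indexed by $a\in S$, as lines. By Lemma \ref{lem-part}, two
distinct lines have exactly one common point. By symmetry, two distinct points
lie on exactly one line.

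The two non-rigid slots give two lines with at least four points each. On each
of them choose two points different from their common point. No three of these
four points are collinear. Thus $S$ is a finite projective plane. Consequently
all its lines have the same number $v\ge4$ of points, and $|S|=v^2-v+1$.

The groups $V(a)$ with $a\in S$ have order $v$ and pairwise trivial
intersections. Hence
$$|D|=1+(v^2-v+1)(v-1)=v(v^2-2v+2).$$
Since $v$ is even, the second factor is congruent to $2$ modulo $4$. It is also
greater than $2$. So $|D|$ is not a power of $2$, contrary to Lemma
\ref{lem-group}.
\end{proof}

\section{Regular structures}\label{s4}

In Sections \ref{s4.1}--\ref{s4.6} the structure is $k$-regular with finite
$k$, and $G\ne\{1\}$. Denote by $j$ the common index of the groups $V(a)$,
$a\ne1$. It is infinite if $G$ is infinite. Otherwise $|G|=jk$.

\subsection{The excess of a quaternion}\label{s4.1}
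Let $\gamma\ne0$, $s=|S(\gamma)|$ and $a\in S(\gamma)$. Define the {\em
excess\/} of $\gamma$ by
$$E=E(\gamma)=\sum_{c\in S\smallsetminus\{a\}}\bigl(\lambda(a,c)-1\bigr).$$
This is a non-negative integer. The right hand side of \eqref{eq-row} is $k^2$,
and $\lambda(a,a)=k$. Therefore
\begin{equation}\label{eq-E}
E=k^2-k+1-s.
\end{equation}
In particular, the excess does not depend on the slot $a$.

For $w\in D\smallsetminus\{1\}$, let $m(w)\ge1$ be the number of slots $a$ with
$w\in V(a)$. Count the pairs $(a,w)$ with $w\in V(a)$, and then the triples
$(a,c,w)$ with $a\ne c$ and $w\in V(a)\cap V(c)$. This gives
\begin{equation}\label{eq-mom}
\sum_{w}m(w)=s(k-1),\qquad \sum_{w}m(w)\bigl(m(w)-1\bigr)=sE,
\end{equation}
where $w$ runs over $D\smallsetminus\{1\}$.

\subsection{The total excess is bounded}\label{s4.2}
Fix $a\ne1$. Consider the pairs $(y,c)$ with $y\in V(a)\smallsetminus\{1\}$ and
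$c\in V(y)\smallsetminus\{1,a\}$. Since $a\in V(y)$, each $y$ occurs in $k-2$
pairs. Each $c$ occurs in $\lambda(a,c)-1$ pairs. Hence
\begin{equation}\label{eq-all}
\sum_{c\ne1,a}\bigl(\lambda(a,c)-1\bigr)=(k-1)(k-2).
\end{equation}
This holds for infinite $G$, too.

\begin{lem}\label{lem-total}
For any $a\ne1$,
$$\sum_{\gamma\in Q(a)\smallsetminus\{0\}}E(\gamma)\le\tfrac12(k-1)(k-2)^2.$$
\end{lem}

\begin{proof}
Compute each $E(\gamma)$ at the slot $a$. By Lemma \ref{lem-two}, an element
$c\ne1,a$ is a slot of exactly $k/\lambda(a,c)-1$ of these quaternions. So the
sum equals
$$\sum_{c\ne1,a}\bigl(\lambda(a,c)-1\bigr)\Bigl(\frac k{\lambda(a,c)}-1\Bigr).$$
In a non-zero term $\lambda(a,c)\ge2$, so the second factor is at most $k/2-1$.
Now apply \eqref{eq-all}.
\end{proof}

The sum in Lemma \ref{lem-total} has $j-1$ terms, while the bound does not
depend on $j$. We now estimate a single term from below in two ways.

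\subsection{A gap for the excess}\label{s4.3}
For $k\ge4$, Theorem \ref{th-plane} says that the excess cannot vanish. Much
more is true.

\begin{Th}\label{th-gap}
If $k\ge4$, then $E(\gamma)\ge k-3$ for every $\gamma\ne0$.
\end{Th}

\begin{proof}
By \eqref{eq-E}, $s\le k^2-k+1$. Hence
$$|D|\le1+s(k-1)\le k^3-2k^2+2k<k^3.$$
Both $|D|$ and $k^3$ are powers of $2$. Therefore $|D|\le k^3/2$.

For any integer $m$ we have
$$m(m-1)-2m+2=(m-1)(m-2)\ge0.$$
Put $m=m(w)$ and sum over $D\smallsetminus\{1\}$. By \eqref{eq-mom}, we get
$$sE-2s(k-1)+2(|D|-1)\ge0.$$
Thus
$$s(2k-2-E)\le2(|D|-1)<k^3.$$
Assume that $E\le k-4$. Then $2k-2-E\ge k+2$, and $s\ge k^2-2k+5$ by
\eqref{eq-E}. But
$$(k^2-2k+5)(k+2)=k^3+k+10>k^3.\qedhere$$
\end{proof}

\subsection{A second lower bound}\label{s4.4}
When $G$ is small, the inclusion $D\subset G$ is more informative.

\begin{lem}\label{lem-cs}
If $G$ is finite and $k\ge4$, then for every $\gamma\ne0$
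$$E(\gamma)\ge\frac{(k-1)(k^2-2k+2-j)}{j+k-2}.$$
\end{lem}

\begin{proof}
Put $F=E+k-1$. Then $s=k^2-F$ by \eqref{eq-E}, and $\sum_w m(w)^2=sF$ by
\eqref{eq-mom}. The sum has at most $jk-1$ terms. The Cauchy--Schwarz
inequality gives $s^2(k-1)^2\le(jk-1)sF$, that is,
$$(k^2-F)(k-1)^2\le(jk-1)F.$$
Since $jk-1+(k-1)^2=k(j+k-2)$, it follows that
$$F\ge\frac{k(k-1)^2}{j+k-2}.$$
Subtract $k-1$ from both sides.
\end{proof}

\subsection{Small index}\label{s4.5}
For small $j$ we use another subgroup of $G$.

\begin{lem}\label{lem-small}
If $j=2$, then the structure is of local type. The inequalities $4\le j\le k/2$
cannot hold.
\end{lem}

\begin{proof}
Let $j\ge2$ be finite. Fix $a\ne1$ and put
$$H=\{1\}\cup\{c\ne1\mid Q(c)=Q(a)\}.$$
All the sets $Q(c)$ with $c\ne1$ have $j$ elements. So by Lemma \ref{lem-two},
for distinct $c,c'\ne1$,
\begin{equation}\label{eq-same}
Q(c)=Q(c')\quad\text{iff}\quad\lambda(c,c')=k/j.
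\end{equation}
By \eqref{eq-int}, $\lambda(c,cc')=\lambda(c,c')$. Hence $Q(c)=Q(c')$ implies
$Q(cc')=Q(c)$. This shows that $H$ is a subgroup.

For $c\ne1,a$, consider the index
$$i(c)=[G:V(a)V(c)]=j\lambda(a,c)/k.$$
It is a positive integer, and by \eqref{eq-same} it equals $1$ iff $c\in H$.
By \eqref{eq-all},
$$\sum_{c\ne1,a}\lambda(a,c)=jk-2+(k-1)(k-2)=k(j+k-3).$$
Therefore
$$\sum_{c\ne1,a}\bigl(i(c)-1\bigr)=j(j+k-3)-(jk-2)=(j-1)(j-2).$$

If $j=2$, this sum vanishes and $H=G$. Then all quaternions lie in the
two-element set $Q(a)$, and the structure is of local type.

If $4\le j\le k/2$, the sum is positive, and
$$0<|G\smallsetminus H|\le(j-1)(j-2)<j^2\le|G|/2.$$
But the complement of a proper subgroup contains at least half of the group.
\end{proof}

\subsection{Proof of Theorem \ref{th-reg}}\label{s4.6}
If $j=1$, the structure is totally degenerate. If $j=2$, it is of local type by
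Lemma \ref{lem-small}. If $k=1$, then $-a=1$ for every $a\ne1$, so $|G|=2$ and
$j=2$. The case $k=2$ was treated in Section \ref{s2.5}.

It remains to exclude $k\ge4$, $j\ge4$. Since $k$ is a power of $2$, and $j$ is
a power of $2$ or infinite, there are three cases.

\smallskip\noindent
(1) $4\le j\le k/2$. This is impossible by Lemma \ref{lem-small}.

\smallskip\noindent
(2) $k\le j\le k^2/4$. Lemmas \ref{lem-total} and \ref{lem-cs} give
\begin{equation}\label{eq-mid}
2(j-1)(k^2-2k+2-j)\le(k-2)^2(j+k-2).
\end{equation}

\smallskip\noindent
(3) $j\ge k^2/2$, including infinite $j$. There are at least $k^2/2-1$ non-zero
quaternions in $Q(a)$. Lemma \ref{lem-total} and Theorem \ref{th-gap} give
\begin{equation}\label{eq-big}
(k^2-2)(k-3)\le(k-1)(k-2)^2.
\end{equation}

Both \eqref{eq-mid} and \eqref{eq-big} are false in the indicated ranges, see
the Appendix.\qed

\subsection{Constant index is not enough}\label{s4.7}
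In Theorem \ref{th-reg} the order $k$ is finite and the index $j$ is arbitrary.
These roles cannot be interchanged.

\begin{Th}\label{th-inf}
For every $r\ge1$ there is a countable quaternionic structure in which
$[G:V(a)]=2^r$ for all $a\ne1$.
\end{Th}

\begin{proof}
We write the groups additively. Let $B=\F_2^r$. Start with the space $W_0=\F_2$
and the zero map $q:W_0\times W_0\to B$. Put
$W_{n+1}=W_n\oplus\operatorname{Hom}(W_n,B)$ and extend $q$ by
$$q\bigl((x,f),(y,h)\bigr)=q(x,y)+f(y)+h(x).$$
On $G=\bigcup W_n$ we get an alternating bilinear map to $B$. Take the neutral
element for $-1$. Then (Q1)--(Q3) hold.

By construction, every linear map of a finite-dimensional subspace of $G$ to
$B$ has the form $a\mapsto q(a,x)$. Hence $Q(a)=B$ for $a\ne0$. Let
$q(a,b)=q(c,d)=\gamma$. If $\gamma=0$, then (Q4) holds with $x=0$. Otherwise
$a$ and $c$ are non-zero, so some linear map takes both of them to $\gamma$.
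This gives (Q4).
\end{proof}

\section{Value groups of bounded order}\label{s5}

In this section $G$ is finite and $|V(a)|\le k$ for all $a\ne1$.

\subsection{There are few non-rigid elements}\label{s5.1}
Recall that $X$ is the set of $a\ne1$ with $|V(a)|\ge4$.

\begin{Th}\label{th-X}
If $k\ge4$, then $|X|\le\frac14k^3(k-1)(k-2)^2+k+1$.
\end{Th}

\begin{proof}
Let $\Gamma$ be the set of non-zero quaternions which have two overlapping
slots. We compare an upper and a lower bound for $|\Gamma|$.

If $a$ and $c$ overlap, then both lie in $V(y)\smallsetminus\{1\}$ for some
$y\ne1$. Such a $y$ belongs to $X$. Hence there are at most $|X|\binom{k-1}2$
unordered overlapping pairs. By Lemma \ref{lem-two}, each of them is a pair of
slots of at most $k/2-1$ non-zero quaternions. Thus
$$|\Gamma|\le\tfrac14|X|(k-1)(k-2)^2.$$

On the other hand, there are at least $|X|(|X|-k-1)$ ordered pairs
$(a,b)\in X\times X$ with $b\ne a$ and $b\notin V(a)$. For such a pair, $a$ and
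$b$ are distinct non-rigid slots of $q(a,b)\ne0$. So $q(a,b)\in\Gamma$ by
Theorem \ref{th-plane}. A non-zero quaternion has at most $k^2$ slots by
\eqref{eq-row}, and each slot has at most $k$ partners. Hence it arises from at
most $k^3$ pairs, and
$$|X|(|X|-k-1)\le k^3|\Gamma|.$$
The two inequalities together give the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{th-bd}}\label{s5.2}
We may replace $k$ by the greatest power of $2$ not exceeding it. By Theorem
\ref{th-basic}, it suffices to show that $|G_0|\le k^6/4$.

If $k=2$, then $X$ is empty and $|G_0|\le2$. If $k\ge4$, then by Theorem
\ref{th-X}
$$|G_0|\le2|X|+2\le\tfrac12k^5(k-1)+2k+4<k^6/2.$$
Since $|G_0|$ and $k^6/2$ are powers of $2$, we obtain $|G_0|\le k^6/4$.\qed

\section*{Appendix. Two inequalities}

Let $k\ge4$. In \eqref{eq-big}, the left hand side minus the right hand side is
$$2(k^2-5k+5)=2\bigl((k-1)(k-4)+1\bigr)>0.$$

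In \eqref{eq-mid}, the corresponding difference is
$$\varphi(j)=2(j-1)(k^2-2k+2-j)-(k-2)^2(j+k-2).$$
This is a concave quadratic function of $j$. At the ends of the segment
$[k,k^2/4]$ it takes the values
\begin{align*}
\varphi(k)&=2(k-1)(k-2),\\
\varphi(k^2/4)&=\tfrac18(k-2)\bigl((k-2)^3+12k-8\bigr).
\end{align*}
Both are positive. Hence $\varphi$ is positive on the whole segment.\qed

\end{document}
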